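\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Sub}{\mathcal S}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\newtheorem*{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the vanishing discount theorem]
{A short proof of the vanishing discount theorem for Hamilton--Jacobi
equations in the Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Key words.} Vanishing discount, Hamilton--Jacobi equations,
weak KAM solutions, Mather measures.\\
{\bf AMS subject classifications.} 35B40, 35F21, 49L25}

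\begin{document}

\begin{abstract}
Ishii and Siconolfi proved that the maximal solutions of discounted convex
Hamilton--Jacobi equations in $\R^N$ converge to a weak KAM solution as the
discount vanishes. We give a short proof under the same assumptions. It rests
on one consequence of convexity: a critical subsolution lying below one
discounted solution lies below all those with smaller discount. Convergence
follows with no measures, curves or Lagrangian. The formulae for the limit in
terms of Mather measures are then obtained by a single separation argument
in the space of continuous functions on a compact set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the limit, as $\la\to0^+$, of the maximal viscosity
solution $u_\la$ of
\[
\la u+H(x,Du)=c\qquad\text{in }\R^N,
\]
where $c$ is the critical value, that is, the lowest level $a$ at which
$H(x,Du)=a$ has a subsolution in $\R^N$. The Hamiltonian is continuous, and it
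is convex and coercive in the momentum. We also require that $H(x,p)$ stay
uniformly below $c$ for $|x|$ large and $|p|$ small. The precise hypotheses
are in Section \ref{setting}.

The ergodic equation $H(x,Du)=c$ has many solutions, so compactness alone does
not give convergence of the whole family. On a compact manifold, convergence
was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. The
extension to $\R^N$ is due to Ishii and Siconolfi \cite{IS}. Their limit is a
weak KAM solution, meaning that it is recovered from its values on the Aubry
set $\A$ through the intrinsic semidistance $S_0$, see Definition \ref{wk}.
It can be expressed by means of the set $\MM$ of Mather measures and the
Peierls barrier $P_0$, see Section \ref{mather} and Appendix \ref{KAM}.

We give a new proof of their result, including the identification of the limit
(the main theorem and Theorems 10.3 and 10.4 of \cite{IS}).

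\begin{Main}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. As $\la\to0^+$, the functions
$u_\la$ converge locally uniformly in $\R^N$ to a weak KAM solution $w$ of the
ergodic equation. It is the largest critical subsolution whose integral against
every Mather measure is nonpositive, and
\[
w(x)=\min_{\mu\in\MM}\int P_0(y,x)\,d\mu(y,q)\qquad\text{for all }x\in\R^N.
\]
\end{Main}

The earlier proofs for general convex Hamiltonians that we know of attach
measures to the discounted problems, show that these accumulate on Mather
measures, and use this to identify the cluster points of $u_\la$. In
\cite{DFIZ} the measures are weighted occupation measures of optimal curves,
as they are in Davini's recent work \cite{D} on local perturbations of periodic
Hamiltonians. Ni and Zavidovique \cite{NZ} have shortened the proof on compact
manifolds by using time averages along suitably stopped calibrated curves. In
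\cite{IMT} and \cite{IS} the measures come from duality. In $\R^N$ this
involves localizing the discounted problem, separating convex sets in the
strict topology, and proving tightness.

Here we compare the discounted problems directly with one another. Let $c=0$,
and let $v$ be a critical subsolution with $v\le u_\theta$. For $\la<\theta$,
convexity shows that
\[
\Big(1-\frac\la\theta\Big)\,v+\frac\la\theta\,u_\theta
\]
is a subsolution of the equation with discount $\la$. Hence $v\le u_\la$. On a
compact manifold this settles convergence: if $u_{\la_j}\to w$, we take
$v=w-\|w-u_{\la_j}\|_\infty$ and find $w\le\liminf_{\la\to0}u_\la$, so there is
only one cluster point. In $\R^N$ it is enough to cut $w$ off at infinity
first. The convergence to a weak KAM solution is proved in this way in
Sections \ref{setting}--\ref{asym}.

Measures appear only in Section \ref{mather}, because the two formulae for $w$
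mention them. The Hahn--Banach theorem on a compact set yields either a Mather
measure with the required property or a discounted subsolution of the above
type. No measure is attached to the discounted equation, and no limit of
measures is taken.

The closest antecedent we know for the comparison argument is the work of
Cannarsa, Gaubert, Mendico and Quincampoix \cite[Section 3]{CGMQ} on the
rescaled functions $\la u_\la$ in noncoercive control problems. They combine a
cluster point with one member of the family to produce subsolutions for every
$\la$. The same pattern underlies the Abelian ergodic theorem for resolvents
\cite[Chapter VIII]{Y}. The convex weights above make it work at the next
order, for $u_\la$ itself. Producing Mather measures by convex duality is an
idea of \cite{G,IMT,IS}, and the easy half of the identification (Lemma
\ref{easy}) follows \cite{DFIZ,IS}. The cut-off, the reduction to superlinear
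Hamiltonians and the statements of Section \ref{ergodic} also come from
\cite{IS}. All of these are proved below, and no result of \cite{IS} is
assumed.

\section{Setting}\label{setting}

We write $B_R$ for the open ball of $\R^N$ with center $0$ and radius $R$,
$\vee$ and $\wedge$ for maximum and minimum, and $H[u]$ for $H(x,Du)$.
Solutions, subsolutions and supersolutions are meant in the viscosity sense.
The standard facts we use about them are listed as (V1)--(V4) in Appendix
\ref{KAM}. We set
\[
c=\inf\{a\in\R\mid H[u]=a\text{ has a subsolution in }\R^N\}
\]
and assume:
\begin{gather}
H\in C(\R^N\times\R^N);\tag{A1}\label{A1}\\
H(x,\cdot)\text{ is convex, and }\lim_{|p|\to\infty}H(x,p)=+\infty
\text{ locally uniformly in }x;\tag{A2}\label{A2}\\
\limsup_{|x|\to\infty}\,\max_{|p|\le\eps}H(x,p)<c
\quad\text{for some }\eps>0.\tag{A3$'$}\label{A3}
\end{gather}
By (V1) and \eqref{A3},
\[
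\sup_x\min_pH(x,p)\le c\le\sup_xH(x,0)<+\infty .
\]
Condition (A3) of \cite{IS} has the leftmost quantity in place of $c$, so it
implies \eqref{A3}. The infimum defining $c$ is attained, by (V1), (V2) and
Ascoli's theorem applied to subsolutions vanishing at the origin.

Subtracting a constant from $H$, we take $c=0$. The discounted and ergodic
problems become
\begin{align}
\la u+H[u]&=0\qquad\text{in }\R^N,\tag{DP}\label{DP}\\
H[u]&=0\qquad\text{in }\R^N.\tag{EP}\label{EP}
\end{align}
We denote by $\Sub$ the set of subsolutions of \eqref{EP}, called critical
subsolutions. By \eqref{A3} we can fix $\de>0$ and a closed ball $K$ such that
\begin{equation}\label{far}
H(x,p)\le-\de\qquad\text{for }x\notin K,\ |p|\le\eps .
\end{equation}
This allows us to cut off critical subsolutions, as in
\cite[Proposition 2.1]{IS}.

\begin{Proposition}\label{cut}
Let $v\in\Sub$ and let $B\supset K$ be a closed ball. There are
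$v^\flat,v^\sharp\in\Sub$, both equal to $v$ on $B$, such that $v^\flat\le v$,
$v^\flat(x)\to-\infty$ as $|x|\to\infty$, and $v^\sharp$ is constant outside a
compact set.
\end{Proposition}

\begin{proof}
Choose $C$ with $C-\eps|x|>v$ on $B$, and put
\[
v^\flat=v\wedge(C-\eps|x|),\qquad v^\sharp=v^\flat\vee\min_Bv.
\]
At almost every point outside $B$, the gradient of each of these functions
either equals $Dv$ or has norm at most $\eps$. So both belong to $\Sub$, by
\eqref{far} and (V1). The other properties are clear.
\end{proof}

\section{Maximal subsolutions of \eqref{DP}}

For $\la>0$, let $u_\la$ be the pointwise supremum of all subsolutions of
\eqref{DP}.

\begin{Theorem}\label{bounds}
Each $u_\la$ is a locally Lipschitz solution of \eqref{DP}. There is a
constant $M$ with $u_\la\ge-M$ in $\R^N$ for all $\la>0$, and the family
$\{u_\la\mid0<\la\le1\}$ is relatively compact in $C(\R^N)$.
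\end{Theorem}

\begin{proof}
Proposition \ref{cut} gives a bounded $v_0\in\Sub$, which we normalize so that
$-M\le v_0\le0$. It is a subsolution of \eqref{DP} for every $\la$. Replacing
$u$ by $u\vee v_0$, we may restrict the supremum defining $u_\la$ to
subsolutions $u\ge-M$. These satisfy $H[u]\le\la M$, so by (V1) they are
locally equi-Lipschitz, uniformly for bounded $\la$.

We claim that each of them satisfies $\min_Ku\le0$. If not, take
$0<\eta<\min_Ku$. Almost everywhere in $\{u>\eta\}$ we have
$H[u\vee\eta]\le-\la\eta$. The set $\{u\le\eta\}$ does not meet $K$, and almost
everywhere in it $H[u\vee\eta]=H(x,0)\le-\de$. Thus $u\vee\eta$ is a
subsolution at a negative level, which contradicts $c=0$.

These subsolutions are therefore also locally equibounded, uniformly for
bounded $\la$. By (V2), $u_\la$ is a subsolution. By (V3) and maximality, it
is a solution. Ascoli's theorem gives the compactness.
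\end{proof}

\section{Ergodic equation}\label{ergodic}

The semidistance $S_0$ and the Aubry set $\A$ are defined in Appendix
\ref{KAM}. Proposition \ref{aubry} shows that $\A$ is closed. It also shows
that $\A$ is bounded, since by \eqref{far} the function $v^\sharp$ of
Proposition \ref{cut} is strict outside a compact set. So $\A$ is compact.

\begin{Definition}\label{wk}
A solution $u$ of \eqref{EP} is a weak KAM solution if
\[
u(x)=\min\{u(y)+S_0(y,x)\mid y\in\A\}\qquad\text{for all }x\in\R^N.
\]
\end{Definition}

We need one implication of \cite[Theorem 4.7]{IS}. We prove it by the
classical device of perturbing towards a strict subsolution, see \cite{FS}.

\begin{Theorem}\label{below}
If a solution $u$ of \eqref{EP} is bounded from below, then $\A\ne\emptyset$
and $u$ is a weak KAM solution.
\end{Theorem}

\begin{proof}
Fix $x$ and put $v=-S_0(\cdot,x)\in\Sub$. The function $u-v$ has minimum
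$u(x)$, attained at $x$. We must show that its set $\Gamma$ of minimizers
meets $\A$. Proposition \ref{cut} gives
$-v(y)\ge u^\flat(x)-u^\flat(y)\to+\infty$ as $|y|\to\infty$. Since $u$ is
bounded from below, $\Gamma$ is compact.

Suppose that $\Gamma\cap\A=\emptyset$. By Proposition \ref{aubry}, finitely
many open balls cover $\Gamma$, in each of which some element of $\Sub$ is
strict. The average $\psi$ of these elements is strict in the union $U$ of the
balls, and so is $v_s=(1-s)v+s\psi$ for $0<s<1$. As $\partial U$ does not meet
$\Gamma$, for small $s$ the minimum of $u-v_s$ over $\overline U$ is attained
in $U$. This contradicts (V4).
\end{proof}

\section{Asymptotic result}\label{asym}

We now prove the first assertion of the main theorem, together with a
description of the limit that involves no measures.

\begin{Theorem}\label{conv}
As $\la\to0^+$, the functions $u_\la$ converge locally uniformly to a weak KAM
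solution $w$, and
\begin{equation}\label{free}
w(x)=\sup\{v(x)\mid v\in\Sub,\ v\le u_\theta\text{ in }\R^N
\text{ for some }\theta>0\}.
\end{equation}
\end{Theorem}

The key step is the following lemma.

\begin{Lemma}\label{key}
If $v\in\Sub$ and $v\le u_\theta$ in $\R^N$, then $v\le u_\la$ in $\R^N$ for
all $0<\la\le\theta$.
\end{Lemma}

\begin{proof}
Put $s=\la/\theta$ and $\psi=(1-s)v+su_\theta$, so that
$v\le\psi\le u_\theta$. By convexity, almost everywhere
\[
H[\psi]\le(1-s)H[v]+sH[u_\theta]\le-s\theta u_\theta=-\la u_\theta\le-\la\psi .
\]
Thus $\psi$ is a subsolution of \eqref{DP}, and $v\le\psi\le u_\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $w$ be the locally uniform limit of $u_{\la_j}$ along some sequence
$\la_j\to0$. By (V2) it solves \eqref{EP}. Since $w\ge-M$, it is a weak KAM
solution by Theorem \ref{below}.

Fix $z\in\R^N$ and $\eta>0$. Proposition \ref{cut} provides $w^\flat\in\Sub$
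with $w^\flat\le w$ and $w^\flat(z)=w(z)$, tending to $-\infty$ at infinity.
Outside a compact set we have $w^\flat\le-M\le u_{\la_j}$ for all $j$. On that
compact set, $w^\flat-\eta\le w-\eta\le u_{\la_j}$ for large $j$. Hence
$w^\flat-\eta\le u_{\la_j}$ in $\R^N$ for some $j$, and Lemma \ref{key} gives
\[
w(z)-\eta\le u_\la(z)\qquad\text{for all }\la\le\la_j .
\]
It follows that $w=\liminf_{\la\to0}u_\la$ pointwise. There is thus only one
cluster point, and the family converges by Theorem \ref{bounds}.

In \eqref{free}, the inequality $\ge$ follows from Lemma \ref{key}, and the
functions $w^\flat-\eta$ give the inequality $\le$.
\end{proof}

\section{Mather measures}\label{mather}

As in \cite{IS}, Mather measures are defined after reducing to the case where
$H$ is superlinear in $p$. If it is not, put $b=\sup_xH(x,0)\ge0$ and replace
$H$ by
\[
\widetilde H=H+\big((H-b)\vee0\big)^2 .
\]
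This Hamiltonian is continuous, convex and superlinear. It satisfies
$\widetilde H\ge H$, with equality where $H\le b$. So $c$, \eqref{far},
$\Sub$, $S_0$ and, by Proposition \ref{aubry}, $\A$ are unchanged. The
functions $u_\la$ are unchanged too. Indeed, the constant $-b/\la$ is a
subsolution of \eqref{DP}, whence $H[u_\la]\le-\la u_\la\le b$ and
$\widetilde H[u_\la]=H[u_\la]$ almost everywhere.

By continuity and convexity, superlinearity is locally uniform in $x$. The
Lagrangian
\[
L(x,q)=\max_p\,\big(p\cdot q-H(x,p)\big)
\]
is therefore continuous, and $L\ge-b$. Let $\F$ be the set of functions
$\Phi\in C(\R^{2N})$ that are bounded from below and for which some locally
Lipschitz $\phi$ satisfies
\begin{equation}\label{phi}
D\phi(x)\cdot q\le\Phi(x,q)\qquad\text{for a.e. }x\text{ and all }q .
\end{equation}
It is a convex cone containing $0$ and $L$. We write $\langle\mu,\Phi\rangle$
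for $\int\Phi\,d\mu$, and regard functions of $x$ as functions of $(x,q)$. The
following is the definition of \cite[Section 8]{IS}.

\begin{Definition}
A Borel probability measure $\mu$ on $\R^{2N}$ is a Mather measure if
$\langle\mu,L\rangle=0$ and $\langle\mu,\Phi\rangle\ge0$ for all $\Phi\in\F$.
The set of these measures is denoted by $\MM$.
\end{Definition}

The next result completes the proof of the main theorem.

\begin{Theorem}\label{formula}
The set $\MM$ is nonempty, and the limit $w$ of Theorem \ref{conv} satisfies,
for all $z\in\R^N$,
\begin{align*}
w(z)&=\max\{v(z)\mid v\in\Sub,\ \langle\mu,v\rangle\le0
\text{ for all }\mu\in\MM\}\\
&=\min\{\langle\mu,P_0(\cdot,z)\rangle\mid\mu\in\MM\}.
\end{align*}
\end{Theorem}

We prove two opposite estimates.

\begin{Lemma}\label{easy}
Every $\mu\in\MM$ is supported in $\A\times\R^N$ and satisfies
$\langle\mu,w\rangle\le0$.
\end{Lemma}

\begin{proof}
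Let $f$ be bounded and continuous, with $H[u]+f\le0$ almost everywhere for some
locally Lipschitz $u$. Then $L-f\in\F$, so $\langle\mu,f\rangle\le0$.

If $y\notin\A$, Proposition \ref{aubry} provides such an $f$ with $f\ge0$ and
$f(y)>0$. This proves the assertion on the support. Next take $u=u_\la$ and
$f=\la\,(u_\la\wedge\max_\A u_\la)$. We get $\langle\mu,u_\la\rangle\le0$, and
we let $\la\to0$, recalling that $\A$ is compact.
\end{proof}

\begin{Proposition}\label{dual}
For every $v\in\Sub$ and $z\in\R^N$ there is $\mu\in\MM$ with
\[
v(z)-\langle\mu,v\rangle\le w(z).
\]
\end{Proposition}

\begin{proof}
Adding a constant to $v$ does not affect the statement. By Lemma \ref{easy},
neither does changing $v$ outside $\A\cup\{z\}$. Using Proposition \ref{cut},
we may thus assume that $v(z)=w(z)$ and that $v$ is constant outside a ball
$B_R\supset K$. We look for $\mu\in\MM$ with $\langle\mu,v\rangle\ge0$.

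Let $\ell$ be a Lipschitz constant for $v$. The subgradients of $H(x,\cdot)$
at $p$ are bounded when $(x,p)$ ranges in a compact set, so there is $Q>0$ with
\begin{equation}\label{fenchel}
H(x,p)=\max_{|q|\le Q}\big(p\cdot q-L(x,q)\big)
\qquad\text{for }|x|\le R,\ |p|\le\ell+1 .
\end{equation}
Put $Z=\overline B_R\times\overline B_Q$. We claim that the convex set
\[
E=\{(v+\Phi-tL)|_Z\mid\Phi\in\F,\ t\ge0\}\subset C(Z)
\]
contains no function that is negative everywhere on $Z$.

Suppose instead that $v+\Phi-tL\le-2\eta$ on $Z$, with $\eta>0$. Take $\phi$ as
in \eqref{phi} and multiply it by a smooth cut-off function equal to $1$ on
$B_R$. Then $\phi$ is bounded and Lipschitz, and \eqref{phi} still holds for
almost every $x\in B_R$. Set
\[
v_\la=(1-\la t)\,v+\la\phi+\eta .
\]
For all small $\la$ we have
\[
\la t\le1,\qquad\la\|D\phi\|_\infty\le\eps\wedge1,\qquad
v_\la\le v+2\eta,\qquad\la v_\la\le\de .
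\]
For almost every $x\in B_R$ and all $|q|\le Q$,
\begin{align*}
Dv_\la\cdot q-L&=(1-\la t)(Dv\cdot q-L)+\la\,(D\phi\cdot q-tL)\\
&\le\la\,(\Phi-tL)\le-\la\,(v+2\eta)\le-\la v_\la .
\end{align*}
Since $|Dv_\la|\le\ell+1$, formula \eqref{fenchel} gives
$H[v_\la]\le-\la v_\la$ almost everywhere in $B_R$. Almost everywhere outside
$B_R$ we have $|Dv_\la|=\la|D\phi|\le\eps$, so $H[v_\la]\le-\de\le-\la v_\la$
by \eqref{far}. Hence $v_\la$ is a subsolution of \eqref{DP}, and
$v_\la(z)\le u_\la(z)$. Letting $\la\to0$ we get $w(z)+\eta\le w(z)$, which is
absurd. This proves the claim.

By Proposition \ref{sep}, there is a probability measure $\mu$ on $Z$ with
\[
\langle\mu,v\rangle+\langle\mu,\Phi\rangle-t\,\langle\mu,L\rangle\ge0
\qquad\text{for all }\Phi\in\F,\ t\ge0 .
\]
Taking $\Phi=0$ and $t=0$ gives $\langle\mu,v\rangle\ge0$. Multiplying $\Phi$
by large constants gives $\langle\mu,\Phi\rangle\ge0$, and letting $t\to\infty$
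gives $\langle\mu,L\rangle\le0$. Since $L\in\F$, we conclude that $\mu\in\MM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Proposition \ref{dual} shows that $\MM\neq\emptyset$ and that every function
admissible in the first formula lies below $w$. By Lemma \ref{easy}, $w$ is
itself admissible. This proves the first formula.

For $\mu\in\MM$, integrate $w(z)\le w+S_0(\cdot,z)$ and use Lemma \ref{easy} to
get $w(z)\le\langle\mu,S_0(\cdot,z)\rangle$. Proposition \ref{dual}, applied to
$v=-S_0(\cdot,z)$, gives a measure $\mu\in\MM$ for which the opposite
inequality holds. The second formula follows, because
$P_0(\cdot,z)=S_0(\cdot,z)$ on $\A$.
\end{proof}

\appendix

\section{Weak KAM facts}\label{KAM}

We first recall four textbook properties of the equation $\la u+H[u]=a$, with
$\la\ge0$, under \eqref{A1} and \eqref{A2}; see \cite{BCD,I}. Subsolutions are
real valued and upper semicontinuous. A locally Lipschitz subsolution is
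\emph{strict} in an open set if $\la u+H[u]\le a-\gamma$ almost everywhere
there, for some $\gamma>0$.

\begin{itemize}
\item[(V1)] On each ball, the subsolutions of $H[u]=a$ in $\R^N$ have a common
Lipschitz constant. A locally Lipschitz function is a subsolution of
$\la u+H[u]=a$ if and only if $\la u+H[u]\le a$ almost everywhere. In
particular, convex combinations and finite minima of locally Lipschitz
subsolutions are subsolutions.

\item[(V2)] The maximum of two subsolutions is a subsolution. Subsolutions and
supersolutions are stable under locally uniform convergence, also when $\la$
and $a$ vary and converge. Hence the supremum and the infimum of a locally
equibounded and equi-Lipschitz family of subsolutions are subsolutions.

\item[(V3)] Let $u$ be a locally Lipschitz subsolution that fails the
supersolution test at $y$, and let $U$ be a neighborhood of $y$. Then there is
a subsolution $\hat u$, strict near $y$, with $\hat u(y)>u(y)$ and $\hat u=u$
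outside $U$.

\item[(V4)] If $u$ is a continuous supersolution of $H[u]=0$ and $v$ is a
subsolution that is strict near $y$, then $u-v$ has no local minimum at $y$.
\end{itemize}

Property (V3) is Perron's construction. One takes a test function $\varphi$
that violates the supersolution inequality and touches $u$ strictly from below
at $y$. Then one replaces $u$ by $u\vee(\varphi+\gamma)$ in a small ball, with
$\gamma>0$ small.

For (V4), Jensen's inequality shows that the mollifications $v_k$ of $v$
satisfy $H[v_k]\le-\gamma/2$ near $y$ for large $k$. Their gradients are
equibounded there. If $u-v$ had a local minimum at $y$, then
$u-v_k+|\cdot-y|^2$ would have local minima at points $y_k\to y$. This would
give $H\big(y_k,Dv_k(y_k)-2(y_k-y)\big)\ge0$, which is impossible for large
$k$.

\medskip

The intrinsic semidistance and the Aubry set are
\begin{gather*}
S_0(y,x)=\sup\{v(x)-v(y)\mid v\in\Sub\},\\
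\A=\{y\in\R^N\mid S_0(y,\cdot)\text{ is a solution of \eqref{EP}}\}.
\end{gather*}
By (V1) and (V2), both $S_0(y,\cdot)$ and $-S_0(\cdot,x)$ belong to $\Sub$.
Clearly $S_0(x,x)=0$ and $S_0$ satisfies the triangle inequality. So the
Peierls barrier
\[
P_0(y,x)=\min_{z\in\A}\big(S_0(y,z)+S_0(z,x)\big)
\]
equals $S_0(y,x)$ when $y\in\A$. The next characterization is due to Fathi and
Siconolfi \cite{FS}.

\begin{Proposition}\label{aubry}
A point $y$ lies outside $\A$ if and only if some $v\in\Sub$ is strict near $y$.
\end{Proposition}

\begin{proof}
For any $v\in\Sub$, the function $S_0(y,\cdot)-v$ has a minimum at $y$. If $v$
is strict near $y$, then (V4) shows that $y\notin\A$.

Conversely, let $S_0(y,\cdot)$ fail the supersolution test at $y'$. If
$y'\ne y$, then (V3) with $y\notin U$ gives $\hat u\in\Sub$ such that
$\hat u(y')-\hat u(y)>S_0(y,y')$, contrary to the definition of $S_0$. So
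$y'=y$, and (V3) gives a subsolution that is strict near $y$.
\end{proof}

\section{Separation theorem}

\begin{Proposition}\label{sep}
Let $Z$ be a compact metric space. Let $E\subset C(Z)$ be a nonempty convex set
containing no everywhere negative function. Then there is a probability measure
$\mu$ on $Z$ with $\langle\mu,f\rangle\ge0$ for all $f\in E$.
\end{Proposition}

\begin{proof}
The everywhere negative functions form an open convex set disjoint from $E$. By
the Hahn--Banach and Riesz theorems, there are a nonzero signed measure $\mu$
and $\alpha\in\R$ such that $\langle\mu,g\rangle\le\alpha\le\langle\mu,f\rangle$
for all $g<0$ and $f\in E$. Since $g$ can be multiplied by any positive
constant, $\mu\ge0$ and $\alpha\ge0$. It remains to normalize $\mu$.
\end{proof}

\end{document}
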